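\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\g}{\gamma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Lie}{{\mathcal L}}
\newcommand{\Cen}{{\mathcal Z}}
\newcommand{\proofend}{$\Box$\bigskip}
\def\proof{\paragraph{Proof.}}

\title{The Birkhoff problem for Lagrangian outer billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Lagrangian submanifold $L\subset\R^{2n}$ serves as an outer billiard table: the points $X+W$ and $X-W$ are related whenever $W$ is tangent to $L$ at $X$. We ask for which tables this correspondence is integrable, in the sense that $L$ is a regular level set of smooth first integrals defined near it.

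We prove that a closed integrable table is a product of plane ovals and a Lagrangian orbit of a compact group of unitary transformations. This holds in every dimension, with no assumption of genericity, symmetry, or closeness to a known example. Consequently, a closed table is polynomially integrable if and only if it is homogeneous, which extends the Glutsyuk--Shustin theorem to Lagrangian tables. The same holds for smooth integrals if the table has no plane factor. Every integrable torus is a product of ovals.

We also obtain a local converse to the integrability theorem of Albers, Chavez Caliz, and Tabachnikov. Under a mild condition on its third-order jet, a completely integrable germ is a product of real and complex plane curves and a submanifold with a cubic generating function. An example shows that the condition cannot be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

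Let $\g$ be an oval, that is, a smooth simple closed plane curve with positive curvature. The outer billiard map relates two points if the segment joining them touches $\g$ at its midpoint. When $\g$ is an ellipse, this map preserves each of the concentric homothetic ellipses. The outer version of Birkhoff's conjecture predicts that no other oval has an outer neighborhood foliated by invariant curves; see \cite{Ta2}.

Glutsyuk and Shustin \cite{GS}, completing the work of Tabachnikov \cite{Ta2}, proved that only ellipses admit a non-constant polynomial integral. Bialy \cite{Bi} proved the conjecture when the foliation fills the whole exterior. For conventional billiards, a proof of the near-boundary conjecture was recently announced in \cite{OA}. To our knowledge, its outer counterpart is open.

An oval has two natural analogs in the symplectic space $\R^{2n}$: a convex hypersurface \cite{Ta1} and a Lagrangian submanifold \cite{FT}. Both are cases of the outer symplectic billiards of Albers, Chavez Caliz, and Tabachnikov \cite{ACT}. These authors found that a Lagrangian submanifold with a cubic generating function is a completely integrable table, and they compared this with the integrability of billiards in quadrics. The question that corresponds to Birkhoff's is the converse one: {\it which Lagrangian tables are integrable?} We know of no earlier classification of integrable outer billiards in dimension greater than two.

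Call a Lagrangian table integrable if it is a regular level set of smooth integrals defined in its neighborhood. The integrals need not commute. The obvious examples are the homogeneous tables, the Lagrangian orbits of groups of affine symplectic transformations; they play the role of ellipses. Our main result, Theorem \ref{thm:closed}, is that {\it every closed integrable Lagrangian table is a product of plane ovals and a homogeneous table}. Thus the Birkhoff conjecture with smooth integrals holds for all closed Lagrangian tables without a plane factor, and with polynomial integrals it holds for all closed Lagrangian tables.

The paper is organized as follows.

In Section \ref{sect:int} we define integrability and show that the Hamiltonian vector field of an integral preserves the cubic form of the table. This form is the basic local invariant of a Lagrangian submanifold in affine symplectic geometry; see \cite{McK} and \cite[Section 3.1]{ACT}. In the plane, its invariance amounts to the identity on which \cite{Ta2} is based.

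Section \ref{sect:alg} is algebraic. We introduce a class of cubic forms that we call tame. It contains the generic forms and also, which is crucial, the form of any closed table at some point. For tame forms we solve the homogeneous Codazzi and Gauss equations.

Section \ref{sect:loc} contains the local results. For $n\ge3$ and a generic cubic form, the dynamics near the table determines the table, and every integral has the same linear part along the table as a quadratic one (Theorem \ref{thm:rigid}). The argument follows the pattern of the classical rigidity theorem for Euclidean hypersurfaces. For Lagrangian surfaces, the problem of recovering the surface from its cubic form was studied by Musso and Nicolodi \cite{MN}. Theorem \ref{thm:local} classifies the completely integrable germs with a tame cubic form. We also exhibit a new, non-homogeneous, polynomially integrable table whose cubic form is not tame.

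In Section \ref{sect:closed} we prove Theorem \ref{thm:closed} and draw its consequences. In particular, Chekanov's exotic torus cannot be made integrable by any Hamiltonian isotopy.

Let us say what is not proved here. For smooth integrals we do not show that the oval factors are ellipses. That is the planar conjecture, and Theorem \ref{thm:closed} shows that it is the only remaining case. We do not treat merely continuous foliations, nor tables that are convex hypersurfaces in dimension greater than two.

\section{Integrals and the cubic form}\label{sect:int}

\subsection{Definitions and examples}\label{subsect:def}

Let $V=\R^{2n}$ with $\omega=\sum dq_i\wedge dp_i$. A {\it table} is a smooth connected embedded Lagrangian submanifold $L\subset V$; it is {\it closed} if it is compact and has no boundary. The outer symplectic billiard correspondence relates $X+W$ and $X-W$, where $X\in L$ and $W\in T_XL$.

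\begin{definition}\label{def:int}
{\rm A smooth function $f$, defined near $L$, is an {\it integral} if
$$
f(X+W)=f(X-W)
$$
for all $(X,W)$ in a neighborhood of the zero section of $TL$.

The table is {\it integrable} if, at each of its points, the differentials of the integrals span the conormal space. It is {\it polynomially integrable} if polynomial integrals suffice for this. It is {\it completely integrable} if it has $n$ Poisson commuting integrals whose differentials are independent on a dense subset of $L$.}
\end{definition}

The differential of an integral vanishes on $TL$. Hence the integral is constant on $L$, and its Hamiltonian vector field is tangent to $L$. Integrability means that these fields span $TL$.

\begin{example}\label{ex:hom}
{\rm If $f$ is a polynomial of degree at most two, then
$$
f(X+W)-f(X-W)=2\,df_X(W).
$$
So $f$ is an integral as soon as it is constant on $L$. Such polynomials are the Hamiltonians of affine symplectic vector fields. It follows that a {\it homogeneous} table, that is, an orbit of a Lie group of affine symplectic transformations, is polynomially integrable.

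One example is the graph $p=\nabla F(q)$ of a cubic polynomial $F$, with the commuting integrals $p_i-\partial F/\partial q_i$ found in \cite[Section 3.5]{ACT}. We call it a {\it cubic graph}. Closed examples include products of circles, the submanifold $\{e^{it}x\mid x\in S^{n-1}\subset\R^n\}$ of $\C^n$, and the unitary group $U(k)\subset\C^{k^2}$. See \cite{BG} for homogeneous Lagrangian submanifolds in general.

A product of integrable tables is integrable.}
\end{example}

\subsection{The cubic form is preserved}\label{subsect:cubic}

Let $\g:L\to V$ be a Lagrangian immersion. We identify a tangent vector $v$ with $d\g(v)\in V$, and we write $\partial_u$ for the derivative of a $V$-valued function along $u$. The {\it cubic form} of $L$ is the symmetric tensor
$$
C(u,v,w)=\omega(w,\partial_uv).
$$
Locally, after a linear symplectic change of coordinates, $L$ is a graph $p=\nabla F(q)$, and then $C=\nabla^3F$. We denote by $C_u:TL\to T^*L$ the map $v\mapsto C(u,v,\cdot)$.

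\begin{proposition}\label{prop:killing}$ $
\begin{enumerate}
\item If $f(X+W)-f(X-W)=O(|W|^4)$ for all $X\in L$, then the Hamiltonian vector field of $f$ is tangent to $L$, and its flow on $L$ preserves $C$.
\item Let $\Phi$ be a symplectomorphism between neighborhoods of two tables $L$ and $L'$. Assume that it takes $L$ to $L'$ and, near $L$, related pairs of points to related pairs. Then $\Phi|_L$ takes $C$ to $C'$.
\end{enumerate}
\end{proposition}

\proof
We use the Darboux coordinates $q$ and $P=p-\nabla F(q)$. The points $X\pm W$ have coordinates $(q\pm w,P_\pm)$, where
\begin{equation}\label{eq:P}
\begin{aligned}
P_\pm&=\nabla F(q)\pm\nabla^2F(q)w-\nabla F(q\pm w)\\
&=-\tfrac12\nabla^3F[w,w,\cdot]\mp\tfrac16\nabla^4F[w,w,w,\cdot]+O(|w|^4).
\end{aligned}
\end{equation}
In the first statement, the terms linear in $W$ show that $f$ is constant on $L$. So $f={\rm const}+a(q)\cdot P+O(|P|^2)$, and $a$ is, up to sign, the Hamiltonian vector field of $f$ on $L$. By \eqref{eq:P},
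$$
\begin{aligned}
f(X+W)-f(X-W)&=-\nabla^3F[\partial_wa,w,w]-\tfrac13\nabla^4F[a,w,w,w]+O(|w|^4)\\
&=-\tfrac13(\Lie_aC)(w,w,w)+O(|w|^4).
\end{aligned}
$$
Hence $\Lie_aC=0$.

For the second statement, write $\phi=\Phi|_L$. In the same coordinates,
$$
\Phi(q,P)=\big(\phi(q)+O(|P|),\ (d\phi)^{-T}P+O(|P|^2)\big).
$$
The image of the pair $X\pm W$ is a pair with $w'=d\phi(w)+O(|w|^2)$. Comparing the quadratic terms of \eqref{eq:P} for the two pairs gives $\phi^*C'=C$.
\proofend

\subsection{The structure equations}\label{subsect:str}

Choose a Lagrangian complement to the tangent bundle of $L$. This is the same as a bundle map $e:T^*L\to V$ with Lagrangian images, such that $\omega(v,e(\alpha))=\alpha(v)$. Then
\begin{equation}\label{eq:str}
\partial_uv=\nabla_uv+e(C_uv),\qquad \partial_u\,e(\alpha)=e(\nabla_u\alpha)+R_u\alpha .
\end{equation}
Here $\nabla$ is a torsion-free connection on $L$, and $R_u:T^*L\to TL$ is a symmetric map, linear in $u$. The dual connection and the symmetry of $R_u$ in the second equation come from differentiating $\omega(v,e(\alpha))=\alpha(v)$ and $\omega(e(\alpha),e(\beta))=0$.

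Let ${\rm Curv}$ be the curvature of $\nabla$. Since $\partial$ is flat, one has the Codazzi and Gauss equations:
\begin{equation}\label{eq:gauss}
\nabla C\ \text{ is totally symmetric},\qquad {\rm Curv}(u,v)+R_uC_v-R_vC_u=0.
\end{equation}
We call any torsion-free connection for which $\nabla C$ is totally symmetric a {\it Codazzi connection}.

The other complements are $e+S$, where $S:T^*L\to TL$ is symmetric. This change replaces $\nabla_uv$ by $\nabla_uv-SC_uv$.

\section{Tame cubic forms}\label{sect:alg}

\subsection{Simple poles}\label{subsect:tame}

In this section $C$ is a symmetric trilinear form on an $n$-dimensional real vector space. We extend it to the complexification $E$.

\begin{definition}
{\rm The form $C$ is {\it tame} if, for all $(u,x)$ in a non-empty Zariski open subset of $E\times E$, the map $C_u$ is invertible and $C_u^{-1}C_x$ is diagonalizable. We say that $C$ has a {\it definite polar} if the quadratic form $C_\xi$ is positive definite for some real vector $\xi$.}
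\end{definition}

\begin{lemma}\label{lm:tame}
If $\det C_x$ is a non-zero polynomial without repeated factors, or if $C$ has a definite polar, then $C$ is tame.
\end{lemma}

\proof
In the first case the eigenvalues of $C_u^{-1}C_x$ are generically distinct. In the second case $C_u^{-1}C_x$ is diagonalizable for all real $x$ and all real $u$ near $\xi$. The pairs with this property thus form a constructible set that is Zariski dense, and such a set contains a non-empty Zariski open set.
\proofend

The first condition is Zariski open and holds for $\sum x_i^3$. So a generic cubic form is tame.

For the rest of the section, $C$ is tame. Let $H\subset E$ be the hypersurface $\det C_x=0$, with its reduced structure. For a generic pair $(u,x_0)$, the line $x_0+tu$ meets $H$ transversally, and only at smooth points near which the rank of $C_x$ is constant on $H$. We call these intersection points {\it regular}. Each regular point $x$ comes with a vector $u\notin T_xH$ such that $C_u^{-1}C_x$ is diagonalizable.

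\begin{lemma}\label{lm:pole}$ $
\begin{enumerate}
\item Let $x$ be a regular point and $K=\ker C_x$. Then the restriction $\beta$ of $C_u$ to $K$ is non-degenerate, and there is a covector $\nu$ with $\nu(u)=1$ and
$$
C(y,y',\cdot)=\beta(y,y')\,\nu\quad\text{for all } y,y'\in K.
$$
\item Let $B(x)$ be an endomorphism of $E$ that depends polynomially on $x$ and vanishes on $\ker C_x$ at every regular point $x$. Then $B(x)C_x^{-1}$ is polynomial in $x$.
\end{enumerate}
\end{lemma}

\proof
The operator $A=C_u^{-1}C_x$ is diagonalizable and self-adjoint with respect to $C_u$. Its eigenspaces are mutually orthogonal, so $C_u$ is non-degenerate on each of them, in particular on $K$.

Near $x$ the kernels form a vector bundle over $H$. Let $x(t)$ be a curve in $H$ through $x$, and let $y(t)\in\ker C_{x(t)}$. Differentiating $C(x(t),y(t),y')=0$ gives $C(\dot x,y,y')=0$. Hence $C(y,y',\cdot)$ vanishes on $T_xH$, which proves the first statement.

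Next, $C_{x+tu}^{-1}=(A+t)^{-1}C_u^{-1}$ has a simple pole at $t=0$, and the image of its residue is $K$. So the rational function $B(x)C_x^{-1}$ has no poles on a generic line. Therefore it is a polynomial.
\proofend

\subsection{Summands}\label{subsect:sum}

Following Harrison \cite{Ha}, consider the center of $C$,
$$
\Cen=\{A\in{\rm End}\,E\mid C(Au,v,w)=C(u,Av,w)\ \text{ for all } u,v,w\}.
$$
An element of $\Cen$ can be moved from any argument of $C$ to any other. Hence, for $A,B\in\Cen$,
$$
C(ABu,v,w)=C(u,Av,Bw)=C(BAu,v,w)=C(u,BAv,w).
$$
Since some $C_w$ is invertible, $\Cen$ is a commutative algebra.

\begin{lemma}\label{lm:center}
There is a decomposition $E=\bigoplus E_a$, with $C(E_a,E_b,\cdot)=0$ for $a\ne b$, such that $\Cen$ consists of the operators that are scalar on each $E_a$. If $C$ has a definite polar, then each $E_a$ is the complexification of a real subspace.
\end{lemma}

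\proof
Let $A\in\Cen$, and let $x$ be a regular point. Then $A$ preserves $K=\ker C_x$. By Lemma \ref{lm:pole}, for $y,y'\in K$,
$$
\beta(Ay,y')=C(y,y',Au)=\nu(Au)\,\beta(y,y').
$$
So $A$ is scalar on $K$. If $A$ is nilpotent, this scalar is zero. Then $AC_x^{-1}$ is a polynomial that is homogeneous of degree $-1$, and therefore $A=0$.

Thus $\Cen$ has no nilpotents, and it is a direct sum of copies of $\C$. The $E_a$ are the images of its primitive idempotents $\pi_a$.

If $C_\xi$ is positive definite, then the real elements of $\Cen$ are self-adjoint with respect to it and have real eigenvalues. Applied to $i(\pi_a-\bar\pi_a)$, this gives $\pi_a=\bar\pi_a$.
\proofend

We call the $E_a$ the {\it summands} of $C$. A one-dimensional one is a {\it line summand}. It is spanned by a vector $y$ with $C(y,y,y)=1$. Setting $\ell=C(y,y,\cdot)$, one has
\begin{equation}\label{eq:line}
\ell(y)=1,\qquad C_y=\ell\otimes\ell .
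\end{equation}
The cubic forms with a line summand depend on at most $\binom{n+1}{3}+2n-1$ parameters. For $n\ge3$ this is less than $\binom{n+2}{3}$, so a generic form has no line summands.

\subsection{Two linear equations}\label{subsect:lin}

The next lemma is the key algebraic fact.

\begin{lemma}\label{lm:codazzi}
Let $\Gamma:E\times E\to E$ be a symmetric bilinear map such that
\begin{equation}\label{eq:sym}
C(x,v,\Gamma(x,w))=C(x,w,\Gamma(x,v))\quad\text{for all } x,v,w.
\end{equation}
Then $\Gamma(v,w)=SC_vw$ for a unique symmetric map $S:E^*\to E$.
\end{lemma}

\proof
Write $\Gamma_x=\Gamma(x,\cdot)$. Let $x$ be a regular point, and let $y\in K=\ker C_x$. Setting $w=y$ in \eqref{eq:sym} gives $\Gamma_xy\in K$.

The condition $C(x,y,\cdot)=0$ is symmetric in $x$ and $y$, and so is $\Gamma(x,y)$. The same argument therefore gives $\Gamma_xy\in\ker C_y$. In particular,
$$
\beta(y,\Gamma_xy)=C(u,y,\Gamma_xy)=0\quad\text{for all } y\in K.
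$$
Now differentiate \eqref{eq:sym} with respect to $x$ in the direction $u$, and take $v,w\in K$. The result is $\beta(v,\Gamma_xw)=\beta(w,\Gamma_xv)$. A symmetric bilinear form whose quadratic form vanishes is zero. Since $\beta$ is non-degenerate, $\Gamma_x$ vanishes on $K$.

By Lemma \ref{lm:pole}, $S=\Gamma_xC_x^{-1}$ is a polynomial in $x$. It is homogeneous of degree zero, hence constant. Finally, \eqref{eq:sym} says that $C_xSC_x$ is symmetric, so $S$ is symmetric.
\proofend

\begin{lemma}\label{lm:gauss}
Let $R_u:E^*\to E$ be symmetric and linear in $u$, and assume that $R_uC_v=R_vC_u$ for all $u,v$. Then
$$
R_u=\sum_a r_a\,\ell_a(u)\,y_a\otimes y_a,\qquad r_a\in\C,
$$
where the sum is over the line summands. In particular, $R=0$ if there are none.
\end{lemma}

\proof
Set $\rho(u,v)=R_uC_v$. The transpose of the assumption is $C_vR_u=C_uR_v$. Using both forms of it,
$$
(C_wR_uC_v)^T=C_vR_uC_w=C_vR_wC_u=C_wR_vC_u=C_wR_uC_v.
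$$
This means that $\rho(u,v)\in\Cen$. Let $\rho_a(u,v)$ be its eigenvalue on $E_a$.

The vector $\rho(u,v)w=R_uC_vw$ is symmetric in $u,v,w$. Taking components in $E_a$,
$$
\rho_a(u,v)\,w_a=\rho_a(u,w)\,v_a.
$$
If $\dim E_a\ge2$, choose $w_a$ outside the span of $v_a$; then $\rho_a=0$. If $\dim E_a=1$, the symmetry gives $\rho_a=r_a\,\ell_a\otimes\ell_a$. The claim follows from \eqref{eq:line} by choosing $v$ with $C_v$ invertible.
\proofend

\section{Local rigidity and integrability}\label{sect:loc}

\subsection{The dynamics determines the table}\label{subsect:rigid}

\begin{proposition}\label{prop:frame}
Let $\g:L\to V$ be a Lagrangian immersion of a connected manifold, whose cubic form is tame at every point.
\begin{enumerate}
\item Every Codazzi connection is the connection of \eqref{eq:str} for some complement $e$.
\item If $C$ has no line summands at any point, then every Lagrangian immersion $\g':L\to V$ with the same cubic form differs from $\g$ by a unique affine symplectic transformation.
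\end{enumerate}
\end{proposition}

\proof
Let $\nabla$ come from a complement $e$, and let $\nabla'=\nabla-\Gamma$ be a Codazzi connection. Then $\Gamma$ is symmetric, the tensor $D=\nabla'C-\nabla C$ is totally symmetric, and
$$
D(w,x,x,x)=3\,C(x,x,\Gamma(x,w)).
$$
Differentiating with respect to $x$ in the direction $v$,
$$
D(v,w,x,x)=2\,C(x,v,\Gamma(x,w))+C(x,x,\Gamma(v,w)).
$$
This implies \eqref{eq:sym}. By Lemma \ref{lm:codazzi}, $\Gamma(v,w)=SC_vw$. The tensor $S=\Gamma_xC_x^{-1}$ is real and smooth, because locally there is a real vector field $x$ with $C_x$ invertible. The complement $e+S$ induces $\nabla'$.

For the second statement, use the first one to choose complements $e,e'$ for $\g,\g'$ that induce the same connection. By the Gauss equation, $R-R'$ satisfies the assumption of Lemma \ref{lm:gauss}, so $R=R'$. The symplectic frames $(d\g,e)$ and $(d\g',e')$ thus solve the same linear system \eqref{eq:str}. Hence they differ by a constant linear symplectic map, and $\g,\g'$ differ by an affine one.

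By \eqref{eq:str}, the first and second derivatives of $\g$ at a point span $V$. So no open piece of $\g(L)$ lies in an affine hyperplane, which gives uniqueness.
\proofend

\begin{theorem}\label{thm:rigid}
Let $L$ be a table whose cubic form is everywhere tame and without line summands.
\begin{enumerate}
\item If $\Phi$ conjugates the correspondences of $L$ and $L'$ near the tables, as in Proposition \ref{prop:killing}, then $\Phi|_L$ extends to an affine symplectic transformation.
\item For every integral $f$ there is an integral $f_2$, a polynomial of degree at most two, such that $f-f_2$ and its differential vanish along $L$.
\end{enumerate}
\end{theorem}

\proof
The first statement follows from Propositions \ref{prop:killing} and \ref{prop:frame}.

For the second, the flow of $f$ on a small connected open set $U\subset L$ preserves $C$. Hence it extends to affine symplectic maps $A_t$. They depend smoothly on $t$, being determined by the images of $2n+1$ affinely independent points of $U$. So, on $U$, the Hamiltonian field of $f$ agrees with an affine symplectic vector field. This field is unique, hence independent of $U$. Let $f_2$ be its Hamiltonian, normalized to agree with $f$ at one point of $L$. It is constant on $L$, so it is an integral by Example \ref{ex:hom}.
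\proofend

\subsection{Completely integrable germs}\label{subsect:germs}

We say that $L$ is {\it completely integrable to order $k$} at a point if, near this point, there are $n$ Poisson commuting functions with independent differentials that satisfy $f(X+W)-f(X-W)=O(|W|^{k+1})$.

A holomorphic curve in $\C^2$ is Lagrangian with respect to ${\rm Re}\,(dz_1\wedge dz_2)$. We call it a {\it complex plane curve}. A product of tables always refers to a splitting of $V$ into symplectically orthogonal subspaces.

\begin{theorem}\label{thm:local}
Let the cubic form of $L$ be tame at a point $X_0$. The following statements are equivalent.
\begin{enumerate}
\item[{\rm(i)}] $L$ is completely integrable to order three at $X_0$.
\item[{\rm(ii)}] $L$ is completely integrable to every order at $X_0$.
\item[{\rm(iii)}] Near $X_0$, in suitable affine Darboux coordinates, $L$ is a product of a cubic graph and of real and complex plane curves without inflections. Some of these factors may be absent.
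\end{enumerate}
If they hold and the cubic form has no line summands, then $L$ is a cubic graph near $X_0$.
\end{theorem}

\proof
Assume (i). By Proposition \ref{prop:killing}, the Hamiltonian fields restrict to $n$ independent commuting fields on $L$ that preserve $C$. They are the coordinate fields of a chart $\theta$, in which $C$ has constant coefficients. In particular, $C$ is tame throughout the chart.

The trivial connection of this chart is a Codazzi connection. By Proposition \ref{prop:frame}, it comes from a complement $e$. The Gauss equation becomes $R_uC_v=R_vC_u$, so $R$ is given by Lemma \ref{lm:gauss}, with coefficients $r_a$ depending on $\theta$.

Let $E_a$ be a summand, and let $E_a^*$ consist of the covectors that vanish on the other summands. For constant $v\in E_a$ and $\alpha\in E_a^*$, equations \eqref{eq:str} read
$$
\partial_uv=e(C_uv)\in e(E_a^*),\qquad \partial_u\,e(\alpha)=R_u\alpha\in d\g(E_a).
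$$
Therefore the subspace $V_a=d\g(E_a)\oplus e(E_a^*)$ of $V\otimes\C$ does not depend on $\theta$. These subspaces are symplectic and mutually orthogonal, and their sum is $V\otimes\C$. Let $\g_a$ be the component of the embedding $\g$ in $V_a$. Its differential vanishes on the other summands.

Let $E_0$ be the sum of the summands of dimension at least two, and let $\g_0$ be the respective component; both are real. By Lemma \ref{lm:gauss}, $e(\alpha)$ is constant for $\alpha\in E_0^*$. Hence, as a function of $\theta\in E_0$,
\begin{equation}\label{eq:graph}
\g_0(\theta)=\g_0(0)+d\g_0|_0(\theta)+\tfrac12e(C_\theta\theta).
\end{equation}
This is the cubic graph with the generating function $\frac16C(\theta,\theta,\theta)$.

For a line summand, $d\g_a$ is a multiple of $\ell_a$. If the summand is real, then $\g_a$ is a plane curve, parameterized by $\ell_a(\theta)$. Otherwise $\g_a$ is a holomorphic function of the complex coordinate $\ell_a(\theta)$. The map $Z\mapsto Z+\bar Z$ then identifies $(V_a,2\,{\rm Re}\,\omega)$ with a symplectic subspace of $V$, and the pair of conjugate summands contributes a complex plane curve. In both cases $\omega(\g_a',\g_a'')=1$, so there are no inflections. This proves (iii) and the last assertion.

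Assume (iii). A cubic graph has exact commuting integrals, and functions on different factors commute. So it suffices to treat a real or complex plane curve $p=F'(q)$ with $F'''\ne0$. Here we use the classical recursion for a formal integral, cf.~\cite{MM}. By \eqref{eq:P}, the function $a(q)P^k$ changes between related points by
$$
2\Big(-\frac{F'''}{2}\Big)^k\Big(a'+\frac{kF''''}{3F'''}\,a\Big)w^{2k+1}+O(w^{2k+3}).
$$
Start with $(F''')^{-1/3}P$, for which the leading term vanishes. The error is always odd in $w$, and its term of order $2k+1$ is removed by adding $a(q)P^k$, where $a$ solves a linear differential equation. In the complex case the resulting function is holomorphic, and we take its real and imaginary parts, which Poisson commute. This proves (ii), and (ii) trivially implies (i).
\proofend

\begin{remark}
{\rm In \cite[Section 3.3]{ACT} the correspondence in $\R^4$ becomes a map when $\det C_w\neq0$ for all real $w\ne0$. A binary cubic with this property is the sum of the cubes of two complex conjugate linear forms. By Theorem \ref{thm:local}, every completely integrable germ of this kind is a complex plane curve.}
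\end{remark}

\subsection{An example that is not tame}\label{subsect:exotic}

\begin{proposition}\label{prop:exotic}
The table $L\subset\R^4$ with the generating function $F=q_1^2q_2+q_1^6$ has two commuting polynomial integrals whose differentials are independent everywhere. No open piece of $L$ is homogeneous or is a product as in Theorem \ref{thm:local}.
\end{proposition}

\proof
Set
$$
f=q_1^2-p_2,\qquad g=p_1-2q_1q_2-\psi(q_1,f),
$$
where $\psi(s,t)=6s^5-20s^3t+14st^2$. The function $f$ commutes with $q_1$ and with $p_1-2q_1q_2$, hence with $g$. The derivatives with respect to $p_1,p_2$ show that $df$ and $dg$ are independent.

Let $X\in L$ lie over $q$, and let $W\in T_XL$ lie over $w$. At the points $X\pm W$, the function $f$ equals $w_1^2$, and the function $p_1-2q_1q_2$ equals $6q_1^5\pm30q_1^4w_1-2w_1w_2$. The identity
$$
\psi(s+w,w^2)-\psi(s-w,w^2)=60s^4w
$$
shows that $g$ also takes the same value at both points.

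On $L$ one has $p_1=2q_1q_2+6q_1^5$ and $p_2=q_1^2$. Suppose that a polynomial of degree at most two vanishes on an open piece of $L$. The coefficients of $q_1^2q_2^2$, $q_1q_2^2$, $q_1^3q_2$, $q_1^6$, $q_1^5$, in this order, show that it does not contain $p_1^2$, $q_2p_1$, $p_1p_2$, $q_1p_1$, $p_1$. So it is a multiple of $f$. A homogeneous surface lies on two independent quadrics; hence $L$ is not homogeneous and, in particular, not a cubic graph.

Finally, the cubic form $w_1^2(6w_2+120q_1^3w_1)$ has a double root. For a complex curve, or a product of two real curves, without inflections, the three roots are distinct.
\proofend

Here $\det C_w=-4w_1^2$ is not identically zero. So tameness cannot be replaced in Theorem \ref{thm:local} by the invertibility of $C_u$ alone.

\section{Closed tables}\label{sect:closed}

\subsection{The symmetry group is compact}\label{subsect:compact}

For closed tables, the algebraic condition comes for free.

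\begin{lemma}\label{lm:far}
The cubic form of a closed table has a definite polar at the points of a non-empty open set.
\end{lemma}

\proof
Let $X\in L$ be farthest from the origin. The covector $\langle X,\cdot\rangle$ vanishes on $T_XL$, so it equals $-\omega(\xi,\cdot)$ for some $\xi\in T_XL$. If $X(t)$ is a curve in $L$ through $X$ with velocity $u$, then $|u|^2+\langle X,\ddot X\rangle\le0$. Hence $C(\xi,u,u)=\omega(\xi,\ddot X)\ge|u|^2$. Having a definite polar is an open condition.
\proofend

\begin{lemma}\label{lm:compact}
Let $L$ be a closed integrable table. Then $C$ has a definite polar everywhere, and it is preserved by a compact connected Lie group $G$ that acts transitively on $L$.
\end{lemma}

\proof
The Hamiltonian fields of the integrals are complete on $L$, span $TL$, and preserve $C$. So the diffeomorphisms preserving $C$ act transitively, and $C$ has a definite polar everywhere by Lemma \ref{lm:far}.

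For $X\in L$, consider the set
$$
\Omega_X=\{x\in T_XL\mid C_x\ge0,\ C(x,x,x)\le1\}.
$$
It has interior points $x$ with $C_x>0$. It is also compact. Otherwise there would be $x\ne0$ with $C_x\ge0$ and $C_x(x,x)=0$. Then $C(x,x,\cdot)=0$, which contradicts the existence of a definite polar.

Let $\xi$ be the center of mass of $\Omega_X$. Then $C_\xi$ is positive definite. This defines a Riemannian metric on $L$ that is invariant under every diffeomorphism preserving $C$. It is smooth, because locally it is obtained from its value at one point by a smooth family of compositions of flows.

The isometry group of a closed Riemannian manifold is a compact Lie group \cite{MS}. The diffeomorphisms preserving $C$ form a closed subgroup of it, and we let $G$ be its identity component.
\proofend

\subsection{A line summand splits off an oval}\label{subsect:split}

Line summands alone do not force a table to be a product: in $\R^4$, every binary cubic with distinct roots has two of them. It is the compactness of $G$ that makes the difference.

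\begin{proposition}\label{prop:split}
Let $L$ be a closed integrable table whose cubic form has a line summand. Then $L$ is the product of an oval and a closed integrable table in $\R^{2n-2}$.
\end{proposition}

\proof
By Lemmas \ref{lm:tame}, \ref{lm:center}, and \ref{lm:compact}, the form $C$ is tame everywhere and its summands are real. The pairs $(X,y)$, where $y\in T_XL$ spans a line summand and $C(y,y,y)=1$, form a finite covering of $L$. Let $L'$ be one of its components. The group $G$ acts transitively on $L'$ and preserves the vector field $y$ and the 1-form $\ell$ of \eqref{eq:line}.

Fix a Codazzi connection $\nabla$ on $L'$. For sections $u,v,w$ of $\ker\ell$ one has $C(u,y,\cdot)=0$. Differentiating $C(v,y,y)=0$ and $C(y,v,w)=0$ along $u$ gives
\begin{equation}\label{eq:two}
(\nabla_uC)(v,y,y)=-\ell(\nabla_uv),\qquad (\nabla_uC)(y,v,w)=-C(\nabla_uy,v,w).
\end{equation}

{\it Step 1: the form $\ell$ is closed.} The left-hand side of the first equation \eqref{eq:two} is symmetric in $u,v$. Hence $\ell([u,v])=0$, that is, $d\ell$ vanishes on $\ker\ell$.

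Let $\mathfrak g$ be the Lie algebra of vector fields generated by $G$. Since they preserve $\ell$, one has $d\ell(A,B)=\ell([A,B])$ for $A,B\in\mathfrak g$. Therefore, for a point $X$ of $L'$,
$$
\mathfrak k=\{A\in\mathfrak g\mid \ell(A(X))=0\}
$$
is a subalgebra of codimension one. Choose an invariant inner product on $\mathfrak g$, and let $B$ span $\mathfrak k^\perp$. For every $A$, the bracket $[A,B]$ is orthogonal to $B$. So $[\mathfrak g,\mathfrak g]\subset\mathfrak k$, and $d\ell=0$ at $X$.

\medskip
{\it Step 2: the flow $\phi_t$ of $y$ preserves $C$.} Define an endomorphism $\mu$ of $TL'$ by $\mu y=0$ and $\mu u=\nabla_uy-\ell(\nabla_uy)y$ for $u\in\ker\ell$. By the second equation \eqref{eq:two}, $C(\mu u,v,w)$ is totally symmetric, so $\mu$ lies in the center $\Cen$. The same equation gives, on $\ker\ell$,
$$
(\Lie_yC)(u,v,w)=(\nabla_yC)(u,v,w)+3C(\mu u,v,w)=2C(\mu u,v,w).
$$
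By Step 1, $\Lie_y\ell=0$, and hence $i_y\Lie_yC=\Lie_y(\ell\otimes\ell)=0$. Thus, on all vectors,
\begin{equation}\label{eq:mu}
\Lie_yC=2\,C(\mu\,\cdot,\cdot,\cdot).
\end{equation}
This shows that $\mu$ is $G$-invariant. By Lemma \ref{lm:center} it is diagonalizable over $\R$, and its eigenvalues are constant. So $\chi(\mu)=0$ for a polynomial $\chi$ with constant coefficients and simple roots.

Apply $\Lie_y$ to the identity $C(\mu u,v,w)=C(u,\mu v,w)$. By \eqref{eq:mu}, the result is that $\Lie_y\mu\in\Cen$. In particular, $\Lie_y\mu$ commutes with $\mu$. Differentiating $\chi(\mu)=0$ now gives $\chi'(\mu)\Lie_y\mu=0$, so $\Lie_y\mu=0$. Therefore \eqref{eq:mu} integrates to
$$
\phi_t^*C=C(e^{2t\mu}\,\cdot,\cdot,\cdot).
$$
On the other hand, $d\phi_t(A(X))=A(\phi_t(X))$ for all $A\in\mathfrak g$. These fields span the tangent spaces and $L'$ is compact, so $\phi_t^*C$ is bounded at $X$ for all $t\in\R$. Hence $\mu=0$.

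\medskip
{\it Step 3: the table splits.} On the universal cover of $L'$ write $\ell=dt$. The flow of $y$ identifies this cover with $\R\times N$, where $N=\{t=0\}$ and $y=\partial_t$. By Step 2, $C=dt^3+C'$, where $C'$ is a cubic form on $N$.

The formula $\nabla'_uv=\nabla_uv-\ell(\nabla_uv)y$ defines a Codazzi connection for $C'$ on $N$. Its product with the trivial connection on $\R$ is a Codazzi connection for $C$. By Proposition \ref{prop:frame}, this product connection comes from a complement $e$.

Let $u,w$ be tangent to $N$. For a product connection ${\rm Curv}(u,y)=0$, so the Gauss equation gives $R_uC_y=R_yC_u$. Applying this to $y$ and to $w$, we get
$$
R_u\ell=0,\qquad R_yC_uw=0.
$$
The covectors $C_uw$ span the annihilator of $y$, and $R_y$ is symmetric. Hence $R_y\ell=ry$ for a function $r$. Equations \eqref{eq:str} become
$$
\partial_uy=0,\qquad \partial_u\,e(\ell)=0,\qquad \partial_ty=e(\ell),\qquad \partial_t\,e(\ell)=ry.
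$$
So the symplectic plane $V_1$ spanned by $y$ and $e(\ell)$ is constant, and the vectors tangent to $N$ lie in its symplectic complement $V_0$. Therefore the immersion of the cover has the form
$$
\g(t,m)=\g_1(t)+\g_0(m),\qquad \g_1(t)\in V_1,\quad \g_0(m)\in V_0,
$$
and $L$ is the product of the images $L_1$ and $L_0$ of $\g_1$ and $\g_0$.

Each factor is the image of a smooth retraction of $L$, so it is a closed embedded submanifold. Since $\omega(\g_1',\g_1'')=1$, the curve $L_1$ is an oval. Restricting the integrals of $L$ to the subspaces parallel to $V_0$ or $V_1$ through a point of $L$ shows that both factors are integrable.
\proofend

\subsection{The classification}\label{subsect:main}

\begin{theorem}\label{thm:closed}
Let $L\subset\R^{2n}$ be a closed integrable table. Then, in suitable affine Darboux coordinates,
$$
L=\g_1\times\dots\times\g_k\times L_0\subset(\R^2)^k\times\C^{n-k},\qquad 0\le k\le n,
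$$
where the $\g_i$ are integrable ovals and $L_0$ is a Lagrangian orbit of a compact subgroup of $U(n-k)$. Conversely, every such product is integrable.
\end{theorem}

\proof
Applying Proposition \ref{prop:split} repeatedly, we split off ovals until the remaining closed integrable table $L_0$ is a point or has no line summands. In the latter case, let $G$ be the group given by Lemma \ref{lm:compact} for $L_0$.

By Proposition \ref{prop:frame}, each element of $G$ extends uniquely to an affine symplectic transformation. The extension is determined by the images of finitely many points of $L_0$, so we obtain a continuous affine action of $G$. Since $G$ is compact, this action has a fixed point and preserves a compatible Hermitian structure. The table $L_0$ is one of its orbits.

The converse follows from Example \ref{ex:hom}.
\proofend

\begin{corollary}\label{cor:birk}
A closed table that is not a product with a plane oval as a factor is integrable if and only if it is homogeneous.
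\end{corollary}

For polynomial integrals there is no exception. We use the theorem of Glutsyuk and Shustin \cite[Theorem 1.3]{GS}: {\it if the outer billiard map about a $C^4$ strictly convex closed plane curve preserves a non-constant polynomial, then the curve is an ellipse}.

\begin{corollary}\label{cor:poly}
For a closed table $L\subset\R^{2n}$, the following statements are equivalent.
\begin{enumerate}
\item[{\rm(i)}] $L$ is polynomially integrable.
\item[{\rm(ii)}] At every point, the differentials of the integrals of degree at most two span the conormal space.
\item[{\rm(iii)}] In suitable affine Darboux coordinates, $L$ is an orbit of a compact subgroup of $U(n)$.
\end{enumerate}
\end{corollary}

\proof
By Example \ref{ex:hom}, (iii) implies (ii), and (ii) implies (i).

Assume (i), and decompose $L$ as in Theorem \ref{thm:closed}. Restriction to a plane parallel to the $i$th factor gives a non-constant polynomial integral $f$ of $\g_i$. The polynomial $s\mapsto f(X+sW)$ is even for small $s$, hence for all $s$. So $f$ is preserved by the outer billiard map in the whole exterior of $\g_i$, and $\g_i$ is an ellipse. We may choose the coordinates so that each $\g_i$ is a circle centered at the origin. Then $L$ is an orbit of the product of a $k$-torus and the group acting on $L_0$.
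\proofend

\begin{corollary}\label{cor:tori}
Let $L$ be a closed table that is completely integrable, or is an integrable torus. Then $L$ is a product of $n$ ovals.
\end{corollary}

\proof
We first show that, in both cases, $L$ is integrable and has a global frame of commuting vector fields in which $C$ has constant coefficients.

Let $a_1,\dots,a_n$ be the Hamiltonian fields of the commuting integrals. They commute and preserve $C$, so the functions $C(a_i,a_j,a_k)$ are annihilated by all of them. The differentials of these functions vanish on a dense set, hence the functions are constant. By Lemma \ref{lm:far}, there is a point at which the $a_i$ are independent and $C$ has a definite polar. So, for a constant linear combination $\xi$ of the $a_i$, the constant matrix $C(\xi,a_i,a_j)$ is positive definite. Therefore the $a_i$ are independent everywhere.

If $L$ is an integrable torus, take a $G$-invariant metric and a basis of $n$ harmonic 1-forms. They are $G$-invariant, since $G$ is connected. Their wedge product is invariant and non-zero in cohomology, so it vanishes nowhere. The dual frame is the required one.

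The universal cover of $L$ is now $\R^n$ with a constant tame cubic form, and the proof of Theorem \ref{thm:local} applies on all of it. The component \eqref{eq:graph} is unbounded unless $E_0=0$. Hence all summands are lines, and $L_0$ is a point in the proof of Theorem \ref{thm:closed}.
\proofend

\begin{remark}
{\rm A product of ovals is Hamiltonian isotopic to a product of circles, and Chekanov's torus in $\R^4$ is not \cite{Ch}. So no torus in its Hamiltonian isotopy class is an integrable table.}
\end{remark}

\begin{remark}
{\rm By Theorem \ref{thm:closed}, the statement ``every closed integrable Lagrangian table is homogeneous'', in any one dimension $2n$, is equivalent to the planar statement that an oval which is a regular level curve of a smooth integral is an ellipse. Indeed, an integrable oval that is not an ellipse, multiplied by circles, would be a counterexample in every dimension.}
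\end{remark}

\end{document}
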